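# Gundy's decomposition by convex projection: non-tracial states and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the noncommutative Gundy decomposition of Parcet and Randrianantoanina in two ways.

First, we remove the trace. The decomposition holds for every faithful normal state, and so in type III algebras, when bounded operators are embedded in the predual by the Jordan product. It is false for each of Kosaki's embeddings.

Second, for a trace, the bounded part of any $L_1$-bounded martingale $x$ can be chosen with $\|\alpha\|_\infty\le\lambda$ and $\|\alpha\|_p\le\|x\|_p$ for all $p\ge1$, while the exceptional projections have trace at most $\|x\|_1/\lambda$. We prove matching lower bounds.

## 1. Introduction

### Setting

Let $\mathcal M$ be a von Neumann algebra. Let $\varphi$ be either a faithful normal positive functional or a faithful normal semifinite trace. When $\varphi$ is a trace we write $\tau$.

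A filtration is an increasing sequence $(\mathcal M_n)_{n\ge1}$ of unital von Neumann subalgebras with $\varphi$-preserving normal conditional expectations $E_n$. We put $E_0=0$.

Let $L_1=\mathcal M_*$, with $(a\omega b)(c)=\omega(bca)$ and $E_n\omega=\omega\circ E_n$. For a trace this is the usual space $L_1(\mathcal M,\tau)$, through $\omega(c)=\tau(\omega c)$.

A martingale is a sequence with $E_nx_{n+1}=x_n$. We write $x_0=0$, $dx_k=x_k-x_{k-1}$ and $\|x\|_p=\sup_n\|x_n\|_p$.

A **Gundy decomposition** of $x$ is a splitting $x=\alpha+\beta+\gamma+\upsilon$ into martingales in $L_1$, together with projections $e,f$ such that
$$d\gamma_k\,f=0,\qquad e\,d\upsilon_k=0\qquad(k\ge1).$$
Equivalently, $\bigvee_k\operatorname{supp}|d\gamma_k|\le1-f$ and $\bigvee_k\operatorname{supp}|d\upsilon_k^*|\le1-e$.

### Previous results

Extending Gundy [G], Parcet and Randrianantoanina [PR, Theorem A] proved the following for traces. Every $L_1$-bounded martingale has, for each $\lambda>0$, a Gundy decomposition with
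$$\|\alpha\|_\infty\le a_\infty\lambda,\qquad \|\alpha\|_1\le a_1\|x\|_1,\qquad \|\alpha\|_2^2\le a_2\lambda\|x\|_1,$$
$$\sum_k\|d\beta_k\|_1\le B\|x\|_1,\qquad \lambda\max\{\tau(1-e),\tau(1-f)\}\le S\|x\|_1,$$
where the five constants are absolute.

Jiao, Randrianantoanina, Wu and Zhou [JRWZ, §3] obtained smaller constants. Their version also covers weakly differentially subordinate martingales, but it gives neither an $L_\infty$ nor an $L_1$ bound for $\alpha$. Both proofs use a trace and Cuculescu's projections [C].

| Source | Martingales | $a_\infty$ | $a_1$ | $a_2$ | $B$ | $S$ |
|---|---|---|---|---|---|---|
| [PR] | positive | 4 | 18 | 72 | 7 | 10 |
| [JRWZ] | self-adjoint | none | none | 2 | 4 | 1 |
| Theorem 2 below | all | 1 | 1 | 1 | 4 | 1 |
| Theorem 2 below | all | 1 | 1 | 1 | 2 | 4/3 |
| Theorem 2 below | commutative, real | 1 | 1 | 1 | 2 | 1 |

Hormozi and Zhu [HZ] state the constants of the last row for positive closed classical martingales, with $a_1,a_2,B,S$ doubled in the signed case. Their argument asserts that the compensator of the first jump above $\lambda$ vanishes wherever no such jump occurs. This fails for $x_1=1$, $x_2=1_F/\mathbb P(F)$ and $1<\lambda<1/\mathbb P(F)$. Our proof is independent of theirs.

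For non-tracial states, martingale inequalities in $L_p$ with $p>1$ are known [JX], and there is a weak type maximal ergodic inequality [Z]. We know of no earlier Gundy decomposition in that setting.

### New results

Define the Jordan embedding by
$$J(y)(c)=\tfrac12\varphi(yc+cy).$$
This is the map in Sakai's linear Radon–Nikodym theorem [S, §1.24]. It commutes with every $E_n$. For a trace, $J(y)=y$ for $y\in L_1\cap\mathcal M$.

**Theorem 1.** *Let $\varphi$ be as above, not necessarily tracial. Let $x$ be an $L_1$-bounded martingale, $\lambda>0$ and $0<\theta<1$. Then $x$ has a Gundy decomposition with $\alpha_n=J(y_n)$, where $y$ is a martingale in $\mathcal M$, and*
$$\|y_n\|_\infty\le\lambda,\qquad \frac{\varphi(|y_n|)+\varphi(|y_n^*|)}2\le\|x\|_1,$$
$$\sum_k\|d\beta_k\|_1\le\frac{2}{1-\theta}\|x\|_1,\qquad \lambda\,\frac{\varphi(1-e)+\varphi(1-f)}2\le\frac1\theta\|x\|_1 .$$
*In particular $\frac12\varphi(y_n^*y_n+y_ny_n^*)\le\lambda\|x\|_1$. If $x$ is self-adjoint, so are $y$ and $\beta$, and $e=f$.*

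For a trace, Theorem 1 contains [PR, Theorem A]. In that case more is true. For $t\ge0$ put
$$N_t(z)=\tau\big((|z|-t)_+\big),\qquad \Phi_x(t)=\sup_nN_t(x_n).$$

**Theorem 2.** *Let $\varphi=\tau$ be a trace, and let $(B,S)$ be either $(4,1)$ or $(2,4/3)$. Every $L_1$-bounded martingale $x$ has, for each $\lambda>0$, a Gundy decomposition such that:*

1. *$\|\alpha\|_\infty\le\lambda$ and $\Phi_\alpha\le\Phi_x$. Hence $\|\alpha\|_p\le\|x\|_p$ for all $1\le p\le\infty$, and $\|\alpha\|_2^2\le\lambda\|x\|_1$.*
2. *$\sum_k\|d\beta_k\|_1\le B\|x\|_1$.*
3. *$\lambda\max\{\tau(1-e),\tau(1-f)\}\le S\|x\|_1$.*

*If $x$ is self-adjoint, so are $\alpha$ and $\beta$, and $e=f$. If $x$ is positive, so is $\alpha$. If $\mathcal M$ is commutative and $x$ is real, one may take $(B,S)=(2,1)$.*

The next theorem gives lower bounds for all possible decompositions. It concerns the commutative case with $e=f$, which is Gundy's original formulation.

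**Theorem 3.** *Let $a_1,a_2,B,S$ be finite constants. Suppose that every nonnegative classical martingale with $\|x\|_1=1$ splits, for every $\lambda>0$, into martingales $x=\alpha+\beta+c$ with*
$$\|\alpha\|_\infty\le\lambda,\quad\|\alpha\|_1\le a_1,\quad\|\alpha\|_2^2\le a_2\lambda,\quad\sum_k\|d\beta_k\|_1\le B,\quad\lambda\,\mathbb P\big(\sup_k|dc_k|>0\big)\le S.$$
*Then $a_1\ge1$, $S\ge1$, $a_2S\ge1$ and $B\ge2$.*

Thus, for self-adjoint martingales with $e=f$, the choice $(4,1)$ has optimal $a_1$ and $S$, and the best $a_2$ compatible with that $S$. The choice $(2,4/3)$ has optimal $a_1$ and $B$. In the real commutative case all four lower bounds are attained at once.

The usual embeddings of $\mathcal M$ into $L_1$ are Kosaki's maps $y\mapsto D^{1-\eta}yD^\eta$, where $D$ is the density of $\varphi$ [K]. None of them can replace $J$.

**Theorem 4.** *Let $0\le\eta\le1$, $C\ge1$ and $\lambda=16C$. There are a finite-dimensional algebra with a faithful state $\varphi=\tau(D\,\cdot)$, a filtration, and a self-adjoint martingale $x$ that has no Gundy decomposition satisfying*
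$$\alpha_n=D^{1-\eta}y_nD^\eta,\qquad\|y_n\|_\infty\le C\lambda,\qquad\sum_k\|d\beta_k\|_1\le C\|x\|_1,$$
$$\lambda\max\{\varphi(1-e),\varphi(1-f)\}\le C\|x\|_1.$$

As an application, we extend the weak type $(1,1)$ inequality for martingale transforms [R] to states.

**Corollary 5.** *Let $\varphi$ be a faithful normal state and $x$ a self-adjoint $L_1$-bounded martingale. Let $T=\sum_{k\le n}\xi_kdx_k$ with $\xi_k\in[-1,1]$. For every $t>0$ there is a projection $q\in\mathcal M_n$ with*
$$-t\,q\varphi q\le qTq\le t\,q\varphi q,\qquad t\,\varphi(1-q)\le6\|x\|_1.$$

Two questions are left open. We do not know whether $(B,S)=(2,1)$ is possible for all traces. For non-tracial $\varphi$, our $L_1$ estimate concerns $\varphi(|y_n|)$, and we do not claim that the predual norm of $J(y_n)$ is $O(\|x\|_1)$.

### Method

We do not use Cuculescu's projections. Each increment of $y$ is the best approximation to $dx_k$ that keeps $y$ a bounded martingale, and $y$ is frozen where its modulus reaches $\theta\lambda$.

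Obtaining a bounded part variationally is in the spirit of the obstacle decomposition of [OSS]. Testing with monotone functions of the solution, as in Lemma 6, is a classical device in elliptic equations; see [BS].

We will use the following observation throughout. Suppose that $\alpha,\beta$ are martingales, that $e_k,f_k\in\mathcal M_k$ are decreasing projections with $e_0=f_0=1$, and that
$$e_{k-1}(dx_k-d\alpha_k-d\beta_k)f_{k-1}=0\qquad(k\ge1).\tag{1}$$
Put $c=x-\alpha-\beta$, $d\gamma_k=dc_k(1-f_{k-1})$ and $d\upsilon_k=dc_kf_{k-1}$. This is a Gundy decomposition with $e=\bigwedge e_k$ and $f=\bigwedge f_k$.

By homogeneity, we take $\lambda=1$ in Sections 2–5.

## 2. The construction

Let $x$ be self-adjoint and $0<\theta\le1$. The real vector space
$$H=\{b\in\mathcal M: b=b^*,\ \varphi(b^2)<\infty\}$$
has the inner product $\langle a,b\rangle=\operatorname{Re}\varphi(ab)$. Each $E_n$ is an orthogonal projection on $H$.

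Start with $y_0=0$. Given a contraction $y_{k-1}\in H$, which lies in $\mathcal M_{k-1}$ if $k\geq 2$, set
$$e_{k-1}=\chi_{(-\theta,\theta)}(y_{k-1}),$$
$$V_k=\{b\in H\cap\mathcal M_k:\ b=e_{k-1}be_{k-1},\ E_{k-1}b=0\},$$
$$C_k=\{b\in V_k:\ \|y_{k-1}+b\|_\infty\le1\}.$$
Let $dy_k$ be the maximizer over $C_k$ of
$$b\longmapsto dx_k(b)-\tfrac12\varphi(b^2),\tag{2}$$
and put $y_k=y_{k-1}+dy_k$.

**Existence and uniqueness.** If we omit the condition $\varphi(b^2)<\infty$ from the definition of $C_k$, we get a weak\* compact convex set containing $0$. On this set $\varphi(b^2)$ is weak\* lower semicontinuous. Indeed, it is the supremum of $2\operatorname{Re}\varphi(ab)-\varphi(a^2)$ over self-adjoint $a\in\mathcal M$ with $\varphi(|a|)<\infty$.

So (2) attains its maximum on this set. The maximum is nonnegative, hence the maximizer lies in $H$. It is unique by strict concavity.

Thus $y$ is a martingale of self-adjoint contractions. For $b\in H$ write $\rho_k(b)=dx_k(b)-\langle dy_k,b\rangle$. Differentiating (2) along segments gives
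$$\rho_k(b)\le\rho_k(dy_k)\qquad(b\in C_k).\tag{3}$$

The operator $y_k$ commutes with $e_{k-1}$ and agrees with $y_{k-1}$ on $1-e_{k-1}$. Therefore $e_k\le e_{k-1}$, and
$$y_n-y_j\in e_j\mathcal Me_j\qquad(n\ge j).\tag{4}$$

**Lemma 6.** *If $g:[-1,1]\to\mathbb R$ is nondecreasing and Lipschitz, with $g(0)=0$, then*
$$\varphi\big(y_ng(y_n)\big)\le x_n\big(g(y_n)\big).$$

*Proof.* We may assume that $g$ is $1$-Lipschitz. Let $b=g(y_n)\in H$ and $b_k=E_kb$. Fix $1\le k\le n$. By (4),
$$b=g(y_{k-1})(1-e_{k-1})+e_{k-1}be_{k-1},$$
so $db_k\in V_k$.

On $[-1,1]$ we have $-1-g(-1)\le s-g(s)\le1-g(1)$. Substituting $y_n$ and applying $E_k$ gives
$$-1-g(-1)\le y_k-b_k\le1-g(1).$$
Also $g(-1)\le b_{k-1}\le g(1)$. This includes $k=1$, where $b_0=0$. Adding these inequalities gives $-1\le y_k-db_k\le1$.

Hence $dy_k-db_k\in C_k$, and (3) yields $\rho_k(db_k)\ge0$. Summing over $k\le n$ gives $x_n(b)-\langle y_n,b\rangle\ge0$. ∎

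Take $g(s)=\max(-1,\min(s/\varepsilon,1))$ and let $\varepsilon\downarrow0$. By normality,
$$\theta\,\varphi(1-e_n)\le\varphi(|y_n|)\le\|x_n\|_1.\tag{5}$$
In particular $\alpha_n=J(y_n)$ belongs to $L_1$, also when $\varphi$ is an infinite trace. Define
$$d\beta_k=r_k:=e_{k-1}\big(dx_k-J(dy_k)\big)e_{k-1}.$$
These are self-adjoint martingale differences, and (1) holds with $f_k=e_k$.

**Lemma 7.** *If $\theta<1$, then for every $n$,*
$$\varphi(y_n^2)+\frac{1-\theta}2\sum_{k\le n}\|r_k\|_1\le\|x_n\|_1.\tag{6}$$

*Proof.* Let $a\in H$ be a contraction, and put $b=e_{k-1}(E_ka-E_{k-1}a)e_{k-1}$. Then $b\in V_k$, $\|b\|_\infty\le2$ and $r_k(a)=\rho_k(b)$.

Since $\|e_{k-1}y_{k-1}\|_\infty\le\theta$, we have $\frac{1-\theta}2b\in C_k$. The contractions in $H$ determine the norm of every self-adjoint element of $L_1$. So (3) gives
$$\tfrac{1-\theta}2\|r_k\|_1\le\rho_k(dy_k).$$
Finally, $\sum_{k\le n}\rho_k(dy_k)=x_n(y_n)-\varphi(y_n^2)$ and $x_n(y_n)\le\|x_n\|_1$. ∎

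## 3. Proof of Theorem 1

For self-adjoint $x$, the theorem follows from (5), (6) and the normality of $\varphi$.

For general $x$ we cannot treat real and imaginary parts separately, because $\varphi(p\vee q)$ is not controlled by $\varphi(p)+\varphi(q)$. We work instead in $M_2(\mathcal M)$, with the filtration $M_2(\mathcal M_n)$ and
$$\widetilde\varphi([c_{ij}])=\varphi(c_{11})+\varphi(c_{22}).$$
Write functionals as matrices, using the pairing $\sum_{i,j}\omega_{ij}(c_{ji})$. Put
$$X_n=\begin{pmatrix}0&x_n\\x_n^*&0\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{7}$$
Then $X$ is self-adjoint, $\|X\|_1=2\|x\|_1$ and $UXU=-X$. Let $Y$ be the martingale constructed from $X$ in Section 2.

If $UY_{k-1}U=-Y_{k-1}$, then the map $b\mapsto-UbU$ preserves both $C_k$ and the function (2). By uniqueness and induction, $UY_kU=-Y_k$ for all $k$. Thus
$$Y_k=\begin{pmatrix}0&y_k\\y_k^*&0\end{pmatrix},\qquad |Y_k|=\begin{pmatrix}|y_k^*|&0\\0&|y_k|\end{pmatrix}.$$

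The associated projections therefore have the form $\operatorname{diag}(e_k,f_k)$. The associated differences $r_k$ are off-diagonal, with upper right entry
$$d\beta_k=e_{k-1}\big(dx_k-J(dy_k)\big)f_{k-1}$$
and norm $2\|d\beta_k\|_1$. So (1) holds. Dividing (5) and (6) for $X$ by $2$ gives all the stated estimates. ∎

## 4. Proof of Theorem 2 for positive martingales

Let $\varphi=\tau$ and $x\ge0$. We use Section 2 with $\theta=1/S$, so that $\theta=1$ or $\theta=3/4$. Here $\alpha=y$, and assertion 3 follows from (5).

### The bounded part

Lemma 6 with $g(s)=\min(s,0)$ gives $\tau((y_n)_-^2)\le0$. Hence $0\le y_n\le1$.

For $t>0$ let $q=\chi_{(t,\infty)}(y_n)$, which has finite trace. Apply Lemma 6 with $g(s)=\min((s-t)_+/\varepsilon,1)$ and let $\varepsilon\downarrow0$. We get $\tau(y_nq)\le\tau(x_nq)$. Therefore
$$N_t(y_n)=\tau((y_n-t)q)\le\tau((x_n-t)q)\le N_t(x_n).$$
Together with (5), this proves $\Phi_\alpha\le\Phi_x$. The resulting $L_p$ bounds are derived at the end of Section 5.

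### Preliminary facts about $r_k$

Put
$$p_k=e_{k-1}-e_k,\qquad h_k=e_{k-1}(1-y_k),\qquad A_k=e_k(y_k-x_k)e_k.$$
Since the $p_k\in\mathcal M_k$ are mutually orthogonal,
$$\sum_{k\le n}\tau(p_kx_k)=\sum_{k\le n}\tau(p_kx_n)\le\|x\|_1.\tag{8}$$
The definition of $r_k$ can be rewritten as
$$e_{k-1}-h_k+r_k=e_{k-1}x_ke_{k-1}+A_{k-1}.\tag{9}$$

Suppose that $b\in V_k$ and $b\le h_k$. Since $y_k\ge0$, we have $-1\le y_k+sb\le1$ for small $s>0$. Thus (3) gives
$$\tau(r_kb)\le0\qquad(b\in V_k,\ b\le h_k).\tag{10}$$

Apply this to $b=w-E_{k-1}w$, where $w=h_k^{1/2}vh_k^{1/2}$ and $v\in L_1\cap\mathcal M_k$ satisfies $0\le v\le1$. Since $E_{k-1}r_k=0$, we get $\tau(r_kw)\le0$. Hence $h_k^{1/2}r_kh_k^{1/2}\le0$.

It follows that the compression of $r_k$ by $\chi_{(\varepsilon,\infty)}(h_k)$ is nonpositive for every $\varepsilon>0$. As $e_k\le\operatorname{supp}h_k$,
$$e_kr_ke_k\le0.\tag{11}$$
Now $A_0=0$ and $A_k=e_k(A_{k-1}-r_k)e_k$, so $A_k\ge0$ by induction. Also $A_k\le e_ky_k$, because $x_k\ge0$. Thus
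$$0\le A_k\le e_k.\tag{12}$$

For $k=1$, the operator $\min(x_1,1)$ satisfies (3), so by concavity it is the maximizer. Hence $r_1=(x_1-1)_+$ and
$$\|r_1\|_1\le\tau(p_1x_1).$$
From now on let $k\ge2$, so that $\tau(r_k)=0$.

### The case $\theta=1$

Here $h_k=e_k(1-y_k)$. Let
$$Z=e_{k-1}x_ke_{k-1}+h_k\ge0.$$
By (9) and (12), $r_k\le Z$ and $e_kZe_k=e_k-A_k\le1$. Consequently
$$r_k\le Z=Z^{1/2}p_kZ^{1/2}+Z^{1/2}e_kZ^{1/2}\le Z^{1/2}p_kZ^{1/2}+1.$$
Moreover $\tau(Z^{1/2}p_kZ^{1/2})=\tau(p_kZp_k)=\tau(p_kx_k)$.

Let $\pi=\chi_{(0,\infty)}(r_k)\le e_{k-1}$. By (11), $\pi\wedge e_k=0$. Kaplansky's formula gives $\pi\sim(\pi\vee e_k)-e_k\le p_k$. Therefore
$$\|r_k\|_1=2\tau(\pi r_k\pi)\le2\tau(p_kx_k)+2\tau(p_k).$$
Summing, and using (8) and (5), we obtain $B=4$.

If $\mathcal M$ is commutative, then $r_k\le0$ on $e_k$ and $r_k\le Z=x_k$ on $p_k$. Hence $\|r_k\|_1\le2\tau(p_kx_k)$, which gives $B=2$.

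### The case $\theta=3/4$

Work in the corner $\mathcal N=e_{k-1}\mathcal M_ke_{k-1}$, and denote its unit by $\mathbf 1$. Abbreviate $E=E_{k-1}$, $r=r_k$ and $h=h_k$. The operator
$$\bar h=Eh=e_{k-1}(1-y_{k-1})\ge\tfrac14\mathbf 1$$
is invertible in $\mathcal N$.

*Step 1: a Lagrange multiplier.* We claim that
$$r=u-Eu\quad\text{for some }u\in L_1(\mathcal N)\text{ with }u\ge0,\ uh=0.\tag{13}$$

Let $w\in L_1\cap\mathcal N$ be positive. For $\varepsilon>0$ put
$$v=\bar h^{-1/2}E(w)\bar h^{-1/2},\qquad G_\varepsilon=\bar h^{1/2}(\mathbf 1+\varepsilon v)^{-1/2}\bar h^{-1/2}.$$
Then $G_\varepsilon-\mathbf 1\in L_1\cap\mathcal M_{k-1}$ and $G_\varepsilon E(h+\varepsilon w)G_\varepsilon^*=\bar h$. Hence
$$b_\varepsilon=h-G_\varepsilon(h+\varepsilon w)G_\varepsilon^*$$
belongs to $V_k$ and satisfies $b_\varepsilon\le h$. By (10), $\tau(rb_\varepsilon)\le0$.

In operator norm, $G_\varepsilon=\mathbf 1-\frac\varepsilon2E(w)\bar h^{-1}+O(\varepsilon^2)$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives
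$$\tau((r+a)w)\ge0,\qquad\text{where}\quad a=-\tfrac12\big(\bar h^{-1}E(hr)+E(rh)\bar h^{-1}\big).$$
Since $w$ was arbitrary, $u=r+a$ is positive. Since $Er=0$, we have $Eu=a$. Finally,
$$\tau(uh)=\tau(rh)+\tau(a\bar h)=0,$$
so $uh=0$. This proves (13).

*Step 2: the compensator is bounded.* Put $A=A_{k-1}+Eu$. This is a positive element of $L_1(\mathcal M_{k-1})$, supported in $e_{k-1}$. Equation (9) becomes
$$\mathbf 1-h+u=e_{k-1}x_ke_{k-1}+A.\tag{14}$$
Multiplying on both sides by $h^{1/2}$ gives
$$h^{1/2}Ah^{1/2}\le h-h^2\le\tfrac14\mathbf 1.$$
Thus $\|A^{1/2}h^{1/2}\|_\infty\le\frac12$, and so $A^{1/2}hA^{1/2}\le\frac14\mathbf 1$. Applying $E$, we obtain
$$\tfrac14A\le A^{1/2}\bar hA^{1/2}\le\tfrac14\mathbf 1.$$
Hence $A\le\mathbf 1$.

*Step 3: conclusion.* Let $p=\mathbf 1-\operatorname{supp}h$. Then $p\le p_k$, so $\tau(p)<\infty$, and $u=pup$. Compressing (14) by $p$ gives
$$\tau(u)=\tau(px_k)+\tau(pA)-\tau(p)\le\tau(p_kx_k).$$
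By (13), $\|r_k\|_1\le2\tau(p_kx_k)$. Now (8) gives $B=2$. ∎

## 5. Proof of Theorem 2 in general

We show that passing to arbitrary martingales does not increase any constant. Recall that, for $z\in L_1$,
$$N_t(z)=\inf\{\|z-b\|_1: b\in L_1\cap\mathcal M,\ \|b\|_\infty\le t\}.$$
Hence $N_t$ is continuous on $L_1$ and does not increase under conditional expectations. In particular, $N_t(x_n)$ increases with $n$.

For positive $a,b$ we have $\|\min(a,t)-\min(b,t)\|_\infty\le t$. Therefore
$$N_t(a-b)\le N_t(a)+N_t(b).\tag{15}$$

We need the following form of the noncommutative Krickeberg decomposition [C].

**Lemma 8.** *Let $x$ be self-adjoint and $L_1$-bounded. The limits $x_n^\pm=\lim_mE_n((x_m)_\pm)$ exist in $L_1$. They are positive martingales with $x=x^+-x^-$ and $\Phi_{x^+}+\Phi_{x^-}\le\Phi_x$.*

*Proof.* Put $\delta_m=\|x\|_1-\|x_m\|_1$, which tends to $0$. For $m\le l$, let $q=\chi_{(0,\infty)}(x_m)$ and $w_\pm=E_m((x_l)_\pm)$. Then
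$$\tau(w_++w_-)\le\|x\|_1,\qquad\tau\big((2q-1)(w_+-w_-)\big)=\|x_m\|_1.$$
Subtracting gives $\tau((1-q)w_+)+\tau(qw_-)\le\delta_m/2$.

Since $w_+-(x_m)_+=(1-q)w_++qw_-$, the Cauchy–Schwarz inequality yields
$$\|E_m((x_l)_+)-(x_m)_+\|_1\le(\delta_m\|x\|_1/2)^{1/2}.$$
So $(E_n((x_m)_+))_m$ is Cauchy. The negative parts converge as well, by subtracting $x_n$. The limits are positive martingales with difference $x$. Finally,
$$N_t(x_n^+)+N_t(x_n^-)\le\sup_m\big[N_t((x_m)_+)+N_t((x_m)_-)\big]=\Phi_x(t),$$
and both terms on the left increase with $n$. ∎

**Self-adjoint martingales.** Apply Section 4 to $x^\pm$, obtaining $\alpha^\pm$, $\beta^\pm$ and $e_k^\pm$. Set
$$\alpha=\alpha^+-\alpha^-,\qquad\beta=\beta^+-\beta^-,\qquad e_k=f_k=e_k^+\wedge e_k^-.$$
Then (1) holds. We have $\|\alpha\|_\infty\le1$ because $0\le\alpha_n^\pm\le1$, and $\Phi_\alpha\le\Phi_x$ by (15) and Lemma 8.

Lemma 8 at $t=0$ gives $\|x^+\|_1+\|x^-\|_1\le\|x\|_1$. Assertions 2 and 3 follow by adding the estimates for $x^+$ and $x^-$. This also proves the commutative statement.

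**Arbitrary martingales.** Take $X$ and $U$ as in (7), with the trace $\widetilde\tau=\operatorname{Tr}\otimes\tau$. Then $\Phi_X=2\Phi_x$ and $X^-=UX^+U$. Lemma 8 gives $\Phi_{X^+}\le\Phi_x$, and in particular $\|X^+\|_1\le\|x\|_1$.

For any self-adjoint matrix $W$,
$$W-UWU=\begin{pmatrix}0&2W_{12}\\2W_{12}^*&0\end{pmatrix}.\tag{16}$$
Thus $x=2(X^+)_{12}$.

Apply Section 4 to $X^+$ alone, obtaining $\widetilde\alpha$, $\widetilde\beta$ and projections $Q_k$. Put $\alpha=2\widetilde\alpha_{12}$ and $\beta=2\widetilde\beta_{12}$. By (15), (16) and $0\le\widetilde\alpha_n\le1$,
$$\|\alpha\|_\infty\le1,\qquad\Phi_\alpha\le\Phi_{\widetilde\alpha}\le\Phi_x,\qquad\|d\beta_k\|_1\le\|d\widetilde\beta_k\|_1.$$
Define $e_k$ and $f_k$ by
$$\operatorname{diag}(e_k,0)=Q_k\wedge\operatorname{diag}(1,0),\qquad\operatorname{diag}(0,f_k)=Q_k\wedge\operatorname{diag}(0,1).$$
Then (1) follows from the corresponding identity for $X^+$. By Kaplansky's formula, both $\tau(1-e_k)$ and $\tau(1-f_k)$ are at most $\widetilde\tau(1-Q_k)\le S\|x\|_1$.

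**The $L_p$ bounds.** For $1<p<\infty$,
$$\|z\|_p^p=p(p-1)\int_0^\infty t^{p-2}N_t(z)\,dt.$$
By monotone convergence, $\Phi_\alpha\le\Phi_x$ implies $\|\alpha\|_p\le\|x\|_p$. For $p=1$ take $t=0$, and for $p=\infty$ take $t=\|x\|_\infty$ when this is finite. Finally, $\|\alpha\|_2^2\le\|\alpha\|_\infty\|\alpha\|_1$. ∎

## 6. Proof of Theorem 3

We may take real parts of all the martingales. Throughout, let $\lambda>S$ and let the first $\sigma$-algebra be trivial.

**The bound on $B$.** Let $\mathbb P(F)=\varepsilon$, $x_1=1$ and $x_n=\varepsilon^{-1}1_F$ for $n\ge2$, with the natural filtration.

A $\sigma(F)$-measurable function of mean zero vanishes either everywhere or nowhere. Since $S/\lambda<1$, this forces $dc_2=0$. Also $\|d\alpha_2\|_1=2\|1_Fd\alpha_2\|_1\le4\lambda\varepsilon$. Therefore
$$B\ge\|d\beta_2\|_1\ge2(1-\varepsilon)-4\lambda\varepsilon.$$
Letting $\varepsilon\to0$ gives $B\ge2$.

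**The other bounds.** Use the filtration generated by independent signs $\varepsilon_2,\varepsilon_3,\dots$. Let $x_1=1$ and $dx_k=\varepsilon_k1_{\{x_{k-1}>0\}}$. This is simple random walk absorbed at $0$.

We have $dc_1=0$. For $k\ge2$, $|dc_k|$ is measurable at time $k-1$. Thus
$$\sigma=\inf\{k\ge1:dc_{k+1}\ne0\}$$
is a stopping time, with $\mathbb P(\sigma<\infty)\le S/\lambda$.

For a stopping time $1\le\nu\le\sigma$, put $z_n=x_{n\wedge\nu}$. Then $|dz_k|\le1$ and $dz_k\,dc_k=0$. Consequently
$$\mathbb Ez_n^2=\sum_{k\le n}\mathbb E(dz_k\,dx_k)\le\mathbb E(z_n\alpha_n)+B.\tag{17}$$

First take $\nu=\sigma$. Since $z_n\ge0$ and $\mathbb Ez_n=1$, we get $\mathbb Ez_n^2\le\lambda+B$. The $L_2$ limit $z_\infty$ has mean $1$ and vanishes on $\{\sigma=\infty\}$. By Cauchy–Schwarz, $m=\mathbb Ez_\infty^2\ge\lambda/S$. Now (17) gives
$$\lambda/S\le m\le\lambda+B,\qquad (a_2\lambda)^{1/2}\ge m^{1/2}-Bm^{-1/2}.$$
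Letting $\lambda\to\infty$ yields $S\ge1$ and $a_2S\ge1$.

Next let $\nu$ be the minimum of $\sigma$ and the hitting time of an integer $L\ge2$. The walk reaches $L$ with probability $1/L$, and $0\le z_n\le L$. Letting $n\to\infty$ in (17) gives
$$L^2(1/L-S/\lambda)\le La_1+B.$$
Let $\lambda\to\infty$ and then $L\to\infty$ to obtain $a_1\ge1$. ∎

## 7. Proof of Theorem 4

Taking adjoints exchanges $\eta$ with $1-\eta$, and exchanges the roles of $\gamma$ and $\upsilon$. So we may assume $\eta\ge1/2$.

**The example.** Let $\mathcal M=L_\infty(\{\pm1\}^N;M_{N+1})$ with $\tau=\mathbb E\operatorname{Tr}$. In this section time starts at $0$, and $\mathcal M_k$ consists of the matrix functions of the signs $\varepsilon_1,\dots,\varepsilon_k$. Let $v_0,\dots,v_N$ be the standard basis, and put
$$D=\operatorname{diag}(\tfrac12,\delta,\dots,\delta),\qquad\delta=\frac1{2N}.$$
Define $x_0=0$ and
$$dx_k=\varepsilon_kN^{-1/2}(v_0v_k^*+v_kv_0^*)\qquad(1\le k\le N).$$
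Then $\|x\|_1=2$. Suppose that a decomposition as in the statement exists.

**A test martingale.** For $1\le k\le N$, every $k$-th martingale difference is $\varepsilon_k$ times an element of $\mathcal M_{k-1}$. Hence the decreasing projections
$$P_k=1-\bigvee_{1\le j\le k}\operatorname{supp}|d\upsilon_j^*|,\qquad Q_k=1-\bigvee_{1\le j\le k}\operatorname{supp}|d\gamma_j|$$
belong to $\mathcal M_{k-1}$. They satisfy $\varphi(1-P_N)\le1/8$ and $\varphi(1-Q_N)\le1/8$. Put
$$db_k=\varepsilon_kN^{-1/2}Q_kv_kv_0^*P_k,\qquad b=\sum_{k=1}^Ndb_k.$$
Then $\|b\|_2\le1$ and $\tau(d\gamma_k\,db_k)=\tau(d\upsilon_k\,db_k)=0$. Therefore
$$|\tau(x_Nb)|\le C\lambda\|D^\eta bD^{1-\eta}\|_1+2CN^{-1/2}.\tag{18}$$

**A small quantity.** We claim that
$$\kappa:=\frac1N\,\mathbb E\sum_{k=1}^N|v_0^*Q_kv_k|^2=O(N^{-1/2}).$$
Fix a sample point and let $w_k=Q_kv_0$. For $j\le k$ we have $\|w_j-w_k\|^2=\|w_j\|^2-\|w_k\|^2$.

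Split $[0,1]$ into $m$ intervals of length $1/m$, and group the indices $k$ according to the interval containing $\|w_k\|^2$. If $I$ is a group with first index $j$, Bessel's inequality gives
$$\sum_{k\in I}|w_k^*v_k|^2\le2\sum_{k\in I}|w_j^*v_k|^2+2|I|/m\le2+2|I|/m.$$
Hence $\kappa\le2m/N+2/m$. Taking $m=\lceil\sqrt N\rceil$ proves the claim.

**The left side of (18) stays large.** We have
$$\tau(x_Nb)=\frac1N\,\mathbb E\sum_k\big[(v_k^*Q_kv_k)(v_0^*P_kv_0)+(v_0^*Q_kv_k)(v_0^*P_kv_k)\big].$$
Since $st\ge1-(1-s)-(1-t)$ on $[0,1]^2$, the first products contribute at least
$$1-2\varphi(1-Q_N)-2\varphi(1-P_N)\ge\tfrac12.$$
The second products contribute at most $\kappa^{1/2}$ in modulus. So $|\tau(x_Nb)|\ge\frac12-\kappa^{1/2}$.

**The right side of (18) tends to zero.** Let $p=v_0v_0^*$ and write
$$b=pb+(1-p)bp+(1-p)b(1-p).$$
Pointwise, these terms have rank at most $1$, $1$ and $N$. Their $L_2$ norms are at most $\kappa^{1/2}$, $1$ and $1$. Therefore
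$$\|D^\eta bD^{1-\eta}\|_1\le\kappa^{1/2}+\delta^\eta+\delta\sqrt N,$$
which tends to $0$. This contradicts (18) for large $N$. ∎

## 8. Proof of Corollary 5

By homogeneity, assume $t=1/5$. Use Section 2 with $\theta=1/5$, and write $e=e_n$. Then
$$eTe=e(J(z)+\omega)e,\qquad z=\sum_{k\le n}\xi_kdy_k,\qquad\omega=\sum_{k\le n}\xi_kr_k.$$
By orthogonality, $\varphi(z^2)\le\varphi(y_n^2)$.

Let $p_+$ be the support of the positive part of $T-t\varphi$ restricted to $e\mathcal M_ne$. Let $p_-$ be the support of the positive part of $-T-t\varphi$ restricted to $(e-p_+)\mathcal M_n(e-p_+)$. Put $q=e-p_+-p_-$.

Then $-t\varphi\le T\le t\varphi$ on $q\mathcal M_nq$. The same holds on $q\mathcal Mq$, because $T$ and $\varphi$ are $E_n$-invariant.

Let $s=p_+-p_-$ and $m=\varphi(s^2)=\varphi(e-q)$. By the choice of $p_\pm$,
$$tm\le T(s)=\langle z,s\rangle+\omega(s)\le\frac{tm}2+\frac{\varphi(y_n^2)}{2t}+\sum_{k\le n}\|r_k\|_1.$$
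Using (6), we obtain
$$tm\le5\varphi(y_n^2)+2\sum_{k\le n}\|r_k\|_1\le5\|x\|_1.$$
By (5), $t\varphi(1-e)\le\|x\|_1$. Adding the two estimates gives $t\varphi(1-q)\le6\|x\|_1$. ∎

## References

[BS] H. Brézis and W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973), 565–590.

[C] I. Cuculescu, *Martingales on von Neumann algebras*, J. Multivariate Anal. 1 (1971), 17–27.

[G] R. F. Gundy, *A decomposition for $L^1$-bounded martingales*, Ann. Math. Statist. 39 (1968), 134–138.

[HZ] M. Hormozi and J.-X. Zhu, *The Gundy–Stein decomposition with explicit constants*, arXiv:2603.28226.

[JRWZ] Y. Jiao, N. Randrianantoanina, L. Wu and D. Zhou, *Square functions for noncommutative differentially subordinate martingales*, Comm. Math. Phys. 374 (2020); arXiv:1901.08752.

[JX] M. Junge and Q. Xu, *Noncommutative Burkholder/Rosenthal inequalities*, Ann. Probab. 31 (2003), 948–995.

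[K] H. Kosaki, *Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces*, J. Funct. Anal. 56 (1984), 29–78.

[OSS] Y. Ouyang, D. Spector and C. B. Stockdale, *A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.

[PR] J. Parcet and N. Randrianantoanina, *Gundy's decomposition for non-commutative martingales and applications*, Proc. London Math. Soc. 93 (2006), 227–252; arXiv:math/0411296.

[R] N. Randrianantoanina, *Non-commutative martingale transforms*, J. Funct. Anal. 194 (2002), 181–212.

[S] S. Sakai, *$C^*$-Algebras and $W^*$-Algebras*, Springer, 1971.

[Z] Q. Zhang, *Noncommutative maximal ergodic inequality for non-tracial $L_1$-spaces*, arXiv:1102.4494.
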